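\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[The lifespan bound for the Euler--Korteweg equations]{A short proof of the lifespan bound for irrotational solutions to the Euler--Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurabe, Takada and Yoshizawa proved a lower bound, explicit in the Mach and Weber numbers, for the lifespan of irrotational solutions to the Euler--Korteweg equations in dimensions $d\geqslant2$. We give a short proof of their theorem. Both parameters are scaled out of the equations, one identity gives the energy estimates of all orders, and the bootstrap involves a single quantity. The proof also shows that their smallness assumption can be replaced by positive upper and lower bounds on the initial density.
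\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem in $\R^d$, $d\geqslant2$, for the non-dimensional Euler--Korteweg equations
\begin{equation}\label{EK}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+c^2\nabla\{P(\rho)\}
=\kappa\rho\nabla\left\{K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\right\},\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $u$, which we take to be irrotational. The pressure $P$ and the capillary coefficient $K>0$ are smooth on $(0,\infty)$, with $P'(1)=K(1)=1$. The parameters $c>0$ and $\kappa>0$ are the inverses of the Mach and Weber numbers.

We first recall the earlier work on which we build. Benzoni-Gavage, Danchin and Descombes \cite{BGDD07} proved local well-posedness and a continuation criterion for \eqref{EK}. They worked with a complex velocity and avoided a loss of derivatives by means of density-dependent weights, called gauges. Audiard and Haspot \cite{AH17} obtained global solutions for small, localized, irrotational data when $d\geqslant3$. Their proof joins a refinement of the gauge method to the linear estimates of Gustafson, Nakanishi and Tsai \cite{GNT06}.

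As for the lifespan, B\'ethuel, Danchin and Smets \cite{BDS10} derived lower bounds from weighted energy estimates and Strichartz estimates in the Gross--Pitaevskii case, where $\rho K(\rho)$ is constant. For general $K$, lower bounds are known in the long-wave regime \cite{BGC18}, for small vorticity \cite{Aud21}, and for weak capillarity \cite{AV25}. Recently, Kurabe, Takada and Yoshizawa \cite{KTY26} adapted a bootstrap argument for rotating fluids \cite{KPTW26} and found a lower bound that is explicit in both $c$ and $\kappa$. Theirs is the only proof of that bound known to us, and our aim is to give a simpler one.

To state the result, we use the change of unknown from \cite{BGDD07,AH17},
\[
\sigma\coloneqq\int_1^\rho\sqrt{\frac{K(\tau)}{\tau}}\,d\tau .
\]
It maps $(0,\infty)$ diffeomorphically onto an open interval $I\ni0$. We regard $\rho$ and
\[
a\coloneqq\sqrt{\rho K(\rho)},\qquad g\coloneqq\int_1^\rho\frac{P'(\tau)}{\tau}\,d\tau
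\]
as smooth functions of $\sigma\in I$. They satisfy
\begin{equation}\label{coef}
\frac{d\rho}{d\sigma}=\frac{\rho}{a},\qquad \rho(0)=a(0)=g'(0)=1,\qquad g(0)=0 .
\end{equation}
Since $K\Delta\rho+\frac12K'|\nabla\rho|^2=a\Delta\sigma+\frac12|\nabla\sigma|^2$, the system \eqref{EK} for irrotational $u$ is equivalent to
\begin{equation}\label{EKs}
\begin{cases}
\partial_t\sigma+u\cdot\nabla\sigma+a\dv u=0,\\
\partial_tu+\nabla\left(\frac12|u|^2-\frac\kappa2|\nabla\sigma|^2-\kappa a\Delta\sigma+c^2g\right)=0,\\
(\sigma,u)|_{t=0}=(\sigma_0,u_0).
\end{cases}
\end{equation}
This is the system (1.4) of \cite{KTY26}, where the unknowns are written as $\sigma=\lambda\ell$ and $u=\nabla\phi$, with the constant $\lambda=1/\max\{c,\sqrt\kappa\}$.

\begin{thm}\label{main}
Let $d\geqslant2$ and $s>d/2$ be integers, and let $K$ and $P$ be as above. Let $2\leqslant q<\infty$, with $q>2$ if $d=2$, and let $0<m<1<M$. There is $\delta=\delta(d,s,q,K,P,m,M)>0$ with the following property. Let $c,\kappa>0$, and let $(\sigma_0,u_0)\in H^{s+4}(\R^d)\times H^{s+3}(\R^d)$ be such that $\curl u_0=0$, $\sigma_0$ takes values in $I$, and
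\begin{equation}\label{dens}
m\leqslant\rho(\sigma_0)\leqslant M .
\end{equation}
Then \eqref{EKs} has a unique solution
\begin{equation}\label{class}
(\sigma,u)\in C([0,T];H^{s+4}\times H^{s+3})\cap C^1([0,T];H^{s+2}\times H^{s+1})
\end{equation}
on a time interval of length
\begin{equation}\label{lowbd}
T\geqslant\delta\,\kappa^{\frac{q+1}{2(q-1)}}c^{\frac{2q}{q-1}}\,\mathcal H^{-\frac{q}{q-1}},
\qquad
\mathcal H\coloneqq\|(c^2-\kappa\Delta)^{\frac32}u_0\|_{H^s}+\|(c^2-\kappa\Delta)^2\sigma_0\|_{H^s}.
\end{equation}
\end{thm}

\begin{remk}
Theorem 1.1 of \cite{KTY26} has the same conclusion, but in place of \eqref{dens} it assumes
\begin{equation}\label{small}
\|u_0\|_{H^s}+\|\sqrt{c^2-\kappa\Delta}\,\sigma_0\|_{H^s}\leqslant\varepsilon c
\end{equation}
for a small $\varepsilon$. This assumption gives $\|\sigma_0\|_{L^\infty}\leqslant C(d,s)\|\sigma_0\|_{H^s}\leqslant C(d,s)\varepsilon$. For a suitable $\varepsilon=\varepsilon(d,s,K)$, it therefore implies \eqref{dens} with $m=1/2$ and $M=2$. Hence Theorem \ref{main} contains that result in full, with $\delta=\delta(d,s,q,K,P)$.
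\end{remk}

As in \cite{BDS10,KTY26}, the proof combines energy and Strichartz estimates in a continuity argument. The simplification comes from three observations.

First, a dilation reduces \eqref{EKs} to $c=\kappa=1$. The dilation changes the $H^s$-norm, but this only introduces the length $h=\sqrt\kappa/c$ into the Sobolev inequality. No parameter has to be followed through the energy, dispersive or nonlinear estimates.

Second, the full tensor $\nabla^nz$ of derivatives of the complex velocity $z=u+i\nabla\sigma$ is symmetric. With the gauge $\rho a^n$, the terms that lose a derivative then add up to a symmetric matrix contracted with an antisymmetric one. This replaces the separate computations for even and odd orders in \cite{KTY26}. All remainders, including those in the Duhamel formula, are covered by one product lemma. The gauge and this type of cancellation originate in \cite{BGDD07}, and the coupling with an estimate for $\sigma$ follows \cite{AH17}. The tensor $\nabla^nz$ was used in \cite{BDS10} for constant $a$.

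Third, we control the density by the continuity equation and put no weight on the $\sigma$-part of the energy. In \cite{KTY26}, a second energy and the assumption \eqref{small} serve to bound the density and a cubic term created by such a weight. Here neither is needed, and one bootstrap quantity replaces three.

Apart from the Sobolev and Gagliardo--Nirenberg inequalities, we quote only the local theory of \cite{BGDD07} and the constant-coefficient linear estimate of \cite{GNT06}. Both are stated where they are used. Section 2 contains the energy estimates, Section 3 the space-time estimates, and Section 4 the scaling and the continuity argument.

We write $X\lesssim Y$ if $X\leqslant CY$ with $C$ depending only on $d,s,q,K,P,m,M$, and use $O(\cdot)$ and $\sim$ in the same sense. The tensor of all derivatives of order $n$ is $\nabla^nf$. The products $X\cdot Y$ of vectors and $X:Y$ of tensors of equal order are full contractions without complex conjugation. We put $|D|=(-\Delta)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $L^p_TL^r=L^p(0,T;L^r(\R^d))$. Integrals without limits are over $\R^d$.

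\section{Energy Estimates}

In Sections 2 and 3 we take $c=\kappa=1$, and $(\sigma,u)$ is an irrotational solution of \eqref{EKs} in the class \eqref{class} that satisfies \eqref{dens}. Set
\[
z\coloneqq u+i\nabla\sigma,\qquad U\coloneqq(\sigma,z),
\]
and
\[
\E_n(t)\coloneqq\|\nabla^nU(t)\|_{L^2},\qquad
b(t)\coloneqq\|U(t)\|_{W^{1,\infty}},\qquad
\B(T)\coloneqq\int_0^Tb(t)\,dt .
\]

\begin{lem}\label{energy}
Suppose that $\B(T)\leqslant1$. Then $\rho\sim1$ on $[0,T]\times\R^d$, and
\[
\E_n(t)\lesssim\E_n(0)\qquad(0\leqslant t\leqslant T,\quad 0\leqslant n\leqslant s+2).
\]
\end{lem}

\subsection{An Extended System}

We use two forms of the equations. Adding $i\nabla$ of the first equation of \eqref{EKs} to the second gives
\begin{equation}\label{eqz}
\partial_tz+\nabla\left(\tfrac12z\cdot z+ia\dv z+g\right)=0 .
\end{equation}
Alternatively, we separate the linear part of \eqref{EKs}. Since $(a-1)\dv z=\dv((a-1)z)-\nabla a\cdot z$, this gives
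\begin{equation}\label{eqlin}
\partial_t\sigma+\dv u=\im N,\qquad \partial_tu+\nabla\Lambda^2\sigma=\nabla\re N,
\end{equation}
where
\[
N\coloneqq Q_0+\dv Q_1,\qquad
Q_0\coloneqq-\tfrac12z\cdot z+i\nabla a\cdot z-(g-\sigma),\qquad
Q_1\coloneqq-i(a-1)z .
\]

\subsection{An Auxiliary Lemma}

Let $\mathcal A$ be the complex linear span of the functions $u_j$, $F(\sigma)$ and $\partial_j(F(\sigma))$, where $1\leqslant j\leqslant d$ and $F\in C^\infty(I)$ with $F(0)=0$. By \eqref{coef}, it contains $\sigma$, $a-1$, $g'-1$, $(g-\sigma)/\sigma$, and the components of $z$, $\nabla\sigma$ and $\nabla a$. The constants in the next lemma depend on the functions $F$ and the coefficients involved. We apply it only to the elements just listed.

\begin{lem}\label{prod}
Suppose that $\rho\sim1$. For $f_1,f_2\in\mathcal A$ and $0\leqslant n\leqslant s+2$,
\begin{align}
\|\nabla^n(f_1f_2)\|_{L^2}&\lesssim b\,\E_n,\label{p1}\\
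\|\partial^\alpha f_1\,\partial^\beta f_2\|_{L^2}&\lesssim b\,\E_n
\qquad(\alpha,\beta\neq0,\quad|\alpha|+|\beta|=n+1).\label{p2}
\end{align}
In particular,
\begin{equation}\label{Q}
\|\nabla^nQ_0\|_{L^2}+\|\nabla^nQ_1\|_{L^2}\lesssim b\,\E_n .
\end{equation}
\end{lem}

\begin{proof}
The H\"older inequality and the Gagliardo--Nirenberg inequality
$\|\nabla^jf\|_{L^{2k/j}}\lesssim\|f\|_{L^\infty}^{1-j/k}\|\nabla^kf\|_{L^2}^{j/k}$
give the classical Moser estimate (see \cite{KM81})
\begin{equation}\label{moser}
\Big\|\prod_{j}\partial^{\alpha_j}f_j\Big\|_{L^2}
\lesssim\sum_{j}\|\nabla^kf_j\|_{L^2}\prod_{l\neq j}\|f_l\|_{L^\infty},
\qquad k=\sum_j|\alpha_j| .
\end{equation}
Since $\sigma$ stays in a fixed compact subset of $I$, the chain rule and \eqref{moser} yield $\|\nabla^k(F(\sigma))\|_{L^2}\lesssim\|\nabla^k\sigma\|_{L^2}$ for $0\leqslant k\leqslant s+3$. The chain rule and $\|\nabla\sigma\|_{L^\infty}^2\lesssim\|\sigma\|_{L^\infty}\|\nabla^2\sigma\|_{L^\infty}$ yield $\|F(\sigma)\|_{W^{2,\infty}}\lesssim b$. Hence every $f\in\mathcal A$ satisfies
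\[
\|f\|_{W^{1,\infty}}\lesssim b,\qquad\|\nabla^nf\|_{L^2}\lesssim\E_n .
\]
Now \eqref{p1} follows from \eqref{moser} applied to $f_1,f_2$ with $k=n$, and \eqref{p2} from \eqref{moser} applied to $\nabla f_1,\nabla f_2$ with $k=n-1$. Finally, $Q_0$ and the components of $Q_1$ are sums of products of two elements of $\mathcal A$.
\end{proof}

\subsection{Proof of Lemma \ref{energy}}

\begin{proof}
We integrate $(\partial_t+u\cdot\nabla)\log\rho=-\dv u$ along the flow of $u$. By \eqref{dens} and $\B(T)\leqslant1$, this gives $\rho\sim1$, so Lemma \ref{prod} applies.

Fix $0\leqslant n\leqslant s+2$, and put
\[
Z\coloneqq\nabla^nz,\qquad Z_j\coloneqq\nabla^nz_j,\qquad\omega\coloneqq\rho a^n .
\]
Since $\curl z=0$, the tensor $Z$ is symmetric in all its $n+1$ indices, and $\partial_jZ_k=\partial_kZ_j$. Applying $\nabla^n$ to \eqref{eqz}, we obtain
\begin{equation}\label{eqZ}
\begin{gathered}
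\partial_tZ+u\cdot\nabla Z+iS+\nabla^{n+1}\sigma=R,\\
S\coloneqq a\Delta Z+\nabla\sigma\cdot\nabla Z+(n+1)\Sym(\nabla a\otimes\nabla^n\dv z),
\end{gathered}
\end{equation}
where $\Sym$ is the average over all permutations of the indices. The remainder $R$ consists of $-\nabla^n((g'-1)\nabla\sigma)$ and the other Leibniz terms. These have the form in \eqref{p2}, with $f_1$ a component of $z$ or $\nabla a$ and $f_2$ a component of $z$. Thus $\|R\|_{L^2}\lesssim b\,\E_n$.

Because $n\leqslant s+2$, we have $Z\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$. Also $\omega\in C^1([0,T];W^{1,\infty})$. We may therefore test \eqref{eqZ} against $\omega\overline Z$ in the duality between $H^{-1}$ and $H^1$, with no regularization.

The term $iS$ contributes nothing to the real part. Indeed, \eqref{coef} gives $\nabla(\omega a)=\omega\nabla\sigma+(n+1)\omega\nabla a$. Integrating the term $a\Delta Z$ by parts, and then using $\partial_jZ_k=\partial_kZ_j$, we find
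\begin{align*}
\im\int\omega\,S:\overline Z\,dx
&=(n+1)\sum_{j,k}\int\omega\,\partial_ja\,
\im\left(\partial_kZ_k:\overline{Z_j}-\partial_jZ_k:\overline{Z_k}\right)dx\\
&=(n+1)\sum_{j,k}\int\omega\,\partial_ja\;\partial_k\im\left(Z_k:\overline{Z_j}\right)dx\\
&=-(n+1)\sum_{j,k}\int\partial_k(\omega\,\partial_ja)\,\im\left(Z_k:\overline{Z_j}\right)dx=0 .
\end{align*}
In the last line, $\im(Z_k:\overline{Z_j})$ is antisymmetric in $(j,k)$, while $\partial_k(\omega\,\partial_ja)$ is symmetric because $\omega$ and $a$ are functions of $\sigma$ alone.

Next, $\omega-1=O(b)$ and $\partial_t\omega+\dv(\omega u)=(\omega-a\frac{d\omega}{d\sigma})\dv u=O(b)$. Hence \eqref{eqZ} yields
\begin{align*}
\frac12\frac{d}{dt}\int\omega|Z|^2\,dx
&=\int\Big\{\tfrac12\big(\partial_t\omega+\dv(\omega u)\big)|Z|^2
-\omega\,\nabla^{n+1}\sigma:\nabla^nu+\omega\re(R:\overline Z)\Big\}\,dx\\
&=-\int\nabla^{n+1}\sigma:\nabla^nu\,dx+O(b\,\E_n^2).
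\end{align*}
On the other hand, the first equation of \eqref{eqlin} and \eqref{Q} give
\begin{align*}
\frac12\frac{d}{dt}\int|\nabla^n\sigma|^2\,dx
&=\int\Big\{\nabla^{n+1}\sigma:\nabla^n(u-\im Q_1)+\nabla^n\sigma:\nabla^n\im Q_0\Big\}\,dx\\
&=\int\nabla^{n+1}\sigma:\nabla^nu\,dx+O(b\,\E_n^2).
\end{align*}
Therefore the energy $E\coloneqq\int(\omega|Z|^2+|\nabla^n\sigma|^2)\,dx\sim\E_n^2$ satisfies $dE/dt\lesssim bE$. The Gronwall inequality and $\B(T)\leqslant1$ finish the proof.
\end{proof}

\section{Space-Time Estimates}

We now bound $b$ in terms of the initial value $U_0=U(0)$. For an arbitrary $h>0$, let
\[
A_h\coloneqq\sum_{j=0}^sh^{\frac d2-j}\|\nabla^jU_0\|_{H^3}.
\]

\begin{lem}\label{spacetime}
Suppose that $\B(T)\leqslant1$. Then, for every $h>0$,
\[
\|b\|_{L^\infty(0,T)}\lesssim A_h,\qquad\|b\|_{L^q(0,T)}\lesssim h^{-\frac2q}A_h .
\]
\end{lem}

\subsection{Integral Formulation}

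Let $H\coloneqq|D|\Lambda$ and $v\coloneqq\Lambda\sigma-i|D|^{-1}\dv u$. By \eqref{eqlin}, we have $\partial_tv+iHv=G$ with $G\coloneqq\Lambda\im N+i|D|\re N$. Thus
\begin{equation}\label{duhamel}
v(t)=e^{-itH}v(0)+\int_0^te^{-i(t-\tau)H}G(\tau)\,d\tau .
\end{equation}
Since $u$ is irrotational, $U$ is recovered from $v$ by
\begin{equation}\label{recover}
\sigma=\re(\Lambda^{-1}v),\qquad\nabla\sigma=\re(\nabla\Lambda^{-1}v),\qquad u=\im(\nabla|D|^{-1}v).
\end{equation}
The three Fourier multipliers here are bounded on $L^2$ and commute with $H$.

\subsection{The Strichartz Estimate for $e^{-itH}$}

\begin{lem}[{\cite[Theorem 2.1]{GNT06}; see \cite{KT98} for the endpoint}]\label{strichartz}
Let $d\geqslant2$, $2\leqslant p\leqslant\infty$, $2\leqslant r<\infty$ and $2/p+d/r=d/2$. Then
\[
\|e^{-itH}f\|_{L^p(\R;L^r)}\leqslant C(d,p)\|f\|_{L^2}.
\]
\end{lem}

The estimate in \cite{GNT06} is slightly stronger: it has $\dot B^0_{r,2}\subset L^r$ on the left, and a multiplier bounded by $1$ acting on $f$ on the right. It is written for the symbol $|\xi|\sqrt{2+|\xi|^2}$, which the dilation $\xi\mapsto\sqrt2\,\xi$ turns into twice the symbol of $H$.

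\subsection{Proof of Lemma \ref{spacetime}}

\begin{proof}
The Sobolev inequality, applied to $f(\cdot/h)$, reads
\begin{equation}\label{sobolev}
\|f\|_{L^\infty}\leqslant C(d,k,r)\sum_{j=0}^kh^{\frac dr-j}\|\nabla^jf\|_{L^r}\qquad(k>d/r).
\end{equation}
Taking $f=(U,\nabla U)$ and $(k,r)=(s,2)$, and using Lemma \ref{energy}, we get $\|b\|_{L^\infty(0,T)}\lesssim A_h$.

Next, let $p\coloneqq\min\{q,3\}$, and define $r$ by $2/p+d/r=d/2$. The assumptions on $q$ give $2<r<\infty$. Moreover $d/r\leqslant d/2-2/3<s-1$, since the integer $s$ is at least $(d+1)/2$. Let $0\leqslant n\leqslant s$. By \eqref{Q} and Lemma \ref{energy},
\[
\|\nabla^nG\|_{L^2}\lesssim b\,(\E_n+\E_{n+1}+\E_{n+2})\lesssim b\,\|\nabla^nU_0\|_{H^2}.
\]
Apply $\nabla^n$ and the multipliers in \eqref{recover} to \eqref{duhamel}. Then Lemma \ref{strichartz}, the Minkowski inequality and $\B(T)\leqslant1$ give
\[
\|\nabla^nU\|_{L^p_TL^r}\lesssim\E_n(0)+\|\nabla^nG\|_{L^1_TL^2}\lesssim\|\nabla^nU_0\|_{H^2}.
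\]
Using \eqref{sobolev} for $f=(U,\nabla U)$ with this $r$ and $k=s-1$, we deduce
\[
\|b\|_{L^p(0,T)}\lesssim\sum_{j=0}^{s-1}h^{\frac dr-j}\|\nabla^jU_0\|_{H^3}\leqslant h^{-\frac2p}A_h .
\]
Finally, $\|b\|_{L^q}\leqslant\|b\|_{L^p}^{p/q}\|b\|_{L^\infty}^{1-p/q}\lesssim h^{-2/q}A_h$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following local theory from \cite{BGDD07}; see also \cite[Section 1]{AH17}. Let $k>d/2+1$, and let $(\rho_0-1,u_0)\in H^{k+1}\times H^k$ with $\inf\rho_0>0$ and $\curl u_0=0$. Then \eqref{EK} has a unique maximal solution with positive density and
\[
(\rho-1,u)\in C([0,T^*);H^{k+1}\times H^k)\cap C^1([0,T^*);H^{k-1}\times H^{k-2}).
\]
If $T^*<\infty$, then either $\rho([0,T^*)\times\R^d)$ lies in no compact subset of $(0,\infty)$, or
\[
\int_0^{T^*}\left(\|\Delta\rho\|_{L^\infty}+\|\dv u\|_{L^\infty}\right)dt=\infty .
\]
The solution stays irrotational, because $\partial_tu+u\cdot\nabla u$ is a gradient and so $\curl u$ solves a homogeneous linear transport equation. The smooth change of unknown between $\rho-1$ and $\sigma$ preserves the spaces above. With $k=s+3$, we thus have a unique maximal solution of \eqref{EKs} in the class \eqref{class}, and only its lifespan remains to be estimated.

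\begin{proof}[Proof of Theorem \ref{main}]
Zero data give the global zero solution, so we assume $\mathcal H>0$. Put $h\coloneqq\sqrt\kappa/c$, and define $(\tilde\sigma,\tilde u)$ by
\[
\sigma(t,x)=\tilde\sigma\Big(\frac{ct}{h},\frac xh\Big),\qquad
u(t,x)=c\,\tilde u\Big(\frac{ct}{h},\frac xh\Big).
\]
Then $(\tilde\sigma,\tilde u)$ solves \eqref{EKs} with $c=\kappa=1$ and satisfies \eqref{dens}. From now on $b$, $\B$, $A_h$ and $T^*$ refer to this rescaled solution. We have
\[
(c^2-\kappa\Delta)^{\frac32}u_0=c^4(\Lambda^3\tilde u_0)(\cdot/h),\qquad
(c^2-\kappa\Delta)^2\sigma_0=c^4(\Lambda^4\tilde\sigma_0)(\cdot/h),
\]
and $\|f(\cdot/h)\|_{H^s}\sim\sum_{j=0}^sh^{d/2-j}\|\nabla^jf\|_{L^2}$. Hence
\begin{equation}\label{HA}
\mathcal H\sim c^4A_h .
\end{equation}

By Lemma \ref{spacetime} and the H\"older inequality, there is $C_*=C_*(d,s,q,K,P,m,M)$ such that, for $t<T^*$,
\[
\B(t)\leqslant1\quad\Longrightarrow\quad\B(t)\leqslant C_*\,t^{1-\frac1q}h^{-\frac2q}A_h .
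\]
Define $T_0$ by $C_*T_0^{1-1/q}h^{-2/q}A_h=1/2$. On $[0,T_0]\cap[0,T^*)$, the continuous function $\B$ starts from $0$ and cannot take the value $1$, so $\B<1$ there. If $T^*\leqslant T_0$, then Lemmas \ref{energy} and \ref{spacetime} give $\tilde\rho\sim1$ and $b\lesssim A_h$ on $[0,T^*)$. In particular, $(\tilde\rho,\tilde u)$ stays bounded in $W^{2,\infty}\times W^{1,\infty}$, which contradicts the continuation criterion. Therefore $T^*>T_0$.

It follows that $(\sigma,u)$ exists on $[0,T]$ with $T=hT_0/c$. Since $h/c=\sqrt\kappa/c^2$ and $ch=\sqrt\kappa$, the relation \eqref{HA} gives
\[
T^{1-\frac1q}=\frac hc\cdot\frac{(ch)^{\frac1q}}{2C_*A_h}\sim\kappa^{\frac{q+1}{2q}}\,c^2\,\mathcal H^{-1}.
\]
Raising this to the power $q/(q-1)$, we obtain \eqref{lowbd}.
\end{proof}

\end{document}
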